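\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\kk}{\Bbbk}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Det}{\det\nolimits^\chi}

\title{Bar complexes and Shapovalov determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Shapovalov determinant of the Drinfel'd double of a Nichols algebra
of diagonal type is expressed through the Hilbert series of the Nichols
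algebra. This gives a short proof of the product formula of Heckenberger
and Yamane over any field, and removes both of their assumptions on the
roots. The method is to compare two chain maps on the bar complex, one
made from the antipode and one from the cyclic rotation of tensors.
\end{abstract}

\maketitle

\section{Introduction}

We consider the Hopf algebras $U(\chi)$ which arise from a bicharacter
$\chi$ on $\ZZ^I$, with $I$ finite, as Drinfel'd doubles of bosonized
Nichols algebras. Up to minor changes of the Cartan part, this family
contains quantized enveloping algebras, their super and multiparameter
versions, and small quantum groups. Heckenberger and Yamane
\cite[Thm.\,7.3]{HY} factorized the Shapovalov determinants of $U(\chi)$
under two assumptions: the root system of $\chi$ is finite, and
$\chi(\beta,\beta)\ne1$ for every positive root $\beta$. Our purpose is
to give a short proof of their formula. Neither assumption is needed,
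provided that roots are counted with multiplicities.

The main tool is the bar complex of the negative part $U^-$ of $U(\chi)$.
The Shapovalov form differs from the usual pairing of $U^+$ and $U^-$ by
an operator $\Phi$ on $U^-$, the convolution of the identity with a
rescaled antipode. We write down two isomorphisms from the bar complex to
a twisted Hochschild complex. The first is triangular, with copies of
$\Phi$ on the diagonal. The second is given by $1-\tau$, where $\tau$
rotates the factors of a tensor. Since the bar complex is exact, the
alternating products of their determinants agree. This determines
$\det\Phi$, because $\tau$ is a monomial matrix whose cycles can be
counted.

The argument treats all bicharacters at once and yields the factors
together with their exponents. It needs no Lusztig isomorphisms, no
submodules of Verma modules, and no density argument. The facts quoted
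about $U(\chi)$ are collected in Sect.~\ref{sec:prelim}. They are the
basic properties of the double and, for rewriting the result in terms of
roots, Kharchenko's PBW theorem and the fact that finite root systems have
no multiple roots.

Determinants of this kind go back to Shapovalov \cite{Sh}. Kac and Kazhdan
\cite{KK} computed them for symmetrizable Kac--Moody algebras, and our
Thm.~\ref{th:series} has the shape of their formula. Quantum versions are
due to De Concini and Kac \cite{dCK}, to Joseph \cite{Jo}, and, for small
quantum groups, to Kumar and Letzter \cite{KL}. The proof in \cite{HY}
constructs submodules of Verma modules at roots of unity by means of the
Weyl groupoid, and then applies two density arguments. Batra and Yamane
\cite{BY} give a variant of the same proof. Wolf \cite{Wo} studies a
``Shapovalov morphism'', closely related to $\Phi$, and combines it with
reflections to decide the irreducibility of induced modules.

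The ingredients of our proof have precedents in other contexts. For free
algebras, determinants of braided symmetrizers are computed from rotations
and Lyndon words, see \cite{DKKT} and \cite{HZ}. Aguiar and Lauve
\cite{AL} showed that the spectra of the convolution powers of the
identity of a graded connected Hopf algebra depend only on its Hilbert
series. Our first chain map adapts the classical comparison of Hochschild
homology with the homology of an augmented algebra \cite[Ch.\,X]{CE}, and
the square of the antipode enters it much as in \cite{CM}. The second
expresses the known description of the Hochschild complex as the cone of
$1-\tau$ \cite[Chs.\,1,\,2]{Lo}. The count of cycles is a multiplicative
relative of Igusa's formula \cite{Ig} for the Euler characteristic of
cyclic homology. To our knowledge, the use of these complexes for
Shapovalov determinants and the formula for arbitrary $\chi$ are new.

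The text is arranged in the following way. Sect.~\ref{sec:prelim} fixes
the notation. In Sect.~\ref{sec:form} we pass from the Shapovalov form to
the operator $\Phi$. Sect.~\ref{sec:bar} contains the two chain maps and
their comparison, Prop.~\ref{pr:compare}. The main results are in
Sect.~\ref{sec:det}: Thm.~\ref{th:series} gives the determinant in terms
of the Hilbert series, and Thm.~\ref{th:roots} gives it in terms of roots.
In Sect.~\ref{sec:Uq} we specialize to quantized enveloping algebras. Two
lemmata from linear algebra are proved in the Appendix.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\kk$ is an arbitrary field, $I$ is a non-empty finite set,
and $(\al_i)_{i\in I}$ is the standard basis of $\ZZ^I$. We put
$\Gamma=\NN_0^I$ and $\Gamma_+=\Gamma\setminus\{0\}$, and write $|\al|$
for the sum of the coordinates of $\al$.

\subsection{Bicharacters and formal series}

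We fix a bicharacter $\chi:\ZZ^I\times\ZZ^I\to\kk^\times$ and put
$q_{ij}=\chi(\al_i,\al_j)$. Let $\rho^\chi$ be the character of $\ZZ^I$
with $\rho^\chi(\al_i)=q_{ii}$ for all $i\in I$.

Let $\beta\in\Gamma_+$ and $q=\chi(\beta,\beta)$. We denote by $b(\beta)$
the least $b\in\NN$ with $1+q+\dots+q^{b-1}=0$, and put $b(\beta)=\infty$
if there is none. If $b=b(\beta)$ is finite, then either $q$ is a
primitive $b$-th root of $1$, or $q=1$ and $b=\operatorname{char}\kk$. In
both cases
\begin{equation}\label{eq:cyclo}
 q^b=1,\qquad \prod_{t=1}^{b}(X-q^tY)=X^b-Y^b\quad\text{in }\kk[X,Y].
\end{equation}

We use formal series $\sum_{\al\in\Gamma}c_\al e^\al$ with integer
coefficients, where $e^\al e^\beta=e^{\al+\beta}$. A series with constant
term $1$ can be written in exactly one way as
$\prod_{\beta\in\Gamma_+}(1-e^\beta)^{-m_\beta}$ with $m_\beta\in\ZZ$, as
one sees by solving for $m_\beta$ recursively in $|\beta|$.

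\subsection{Drinfel'd doubles}

Consider the Hopf algebra generated by $E_i$, $F_i$ and commuting
invertible group-like elements $K_i$, $L_i$, where $i\in I$, with
\begin{gather*}
 K_iE_jK_i^{-1}=q_{ij}E_j,\qquad L_iE_jL_i^{-1}=q_{ji}^{-1}E_j,\\
 K_iF_jK_i^{-1}=q_{ij}^{-1}F_j,\qquad L_iF_jL_i^{-1}=q_{ji}F_j,\\
 E_iF_j-F_jE_i=\delta_{ij}(K_i-L_i),\\
 \Delta(E_i)=E_i\ot1+K_i\ot E_i,\qquad \Delta(F_i)=1\ot F_i+F_i\ot L_i .
\end{gather*}
The Hopf algebra $U=U(\chi)$ is its quotient by the defining relations of
the Nichols algebras on the $E_i$ and on the $F_i$. It is $\ZZ^I$-graded,
with $\deg E_i=\al_i=-\deg F_i$ and $\deg K_i=\deg L_i=0$. For
$\al=\sum_in_i\al_i$ put $K_\al=\prod_iK_i^{n_i}$ and
$L_\al=\prod_iL_i^{n_i}$. Let $U^+$, $U^-$, and $U^0$ be the subalgebras
generated by the $E_i$, by the $F_i$, and by the $K_i^{\pm1},L_i^{\pm1}$,
respectively. Let $V^+=\bigoplus_\al U^+K_\al$ and
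$V^-=\bigoplus_\al U^-L_\al$. These are Hopf subalgebras.

The following properties belong to the construction of $U$ as a double,
see \cite[Sects.\,4,\,5]{H10} and \cite[Sect.\,3.2]{Jo}. We use Sweedler
notation.
\begin{enumerate}
\item[(D1)] Multiplication $U^-\ot U^0\ot U^+\to U$ is bijective, and
$U^0$ is the Laurent polynomial ring in the $K_i$ and $L_i$. There is an
algebra antiautomorphism $\Omega$ of $U$ which fixes $U^0$ pointwise and
exchanges $E_i$ and $F_i$.
\item[(D2)] There is a skew-Hopf pairing $\eta:V^+\times V^-\to\kk$ with
$\eta(E_i,F_j)=-\delta_{ij}$. It satisfies
\[ \eta(x,yy')=\eta(x_{(1)},y)\,\eta(x_{(2)},y'),\qquad
   \eta(EK_\mu,FL_\nu)=\chi(\mu,\nu)\,\eta(E,F) \]
for $x\in V^+$, $y,y'\in V^-$, $E\in U^+$, $F\in U^-$. It vanishes on
$U^+_\al\times U^-_{-\beta}$ for $\al\ne\beta$, and it is non-degenerate
on $U^+_\al\times U^-_{-\al}$.
\item[(D3)] For all $x\in V^+$ and $y\in V^-$,
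\[ xy=\eta(x_{(1)},y_{(1)})\;y_{(2)}x_{(2)}\;\eta(x_{(3)},S(y_{(3)})). \]
\end{enumerate}

Put $p(\al)=\dim U^-_{-\al}=\dim U^+_\al$, so that $p(\al)=0$ for
$\al\notin\Gamma$. We define the Hilbert series $H$ and integers $m_\beta$
by
\begin{equation}\label{eq:H}
 H=\sum_{\al\in\Gamma}p(\al)e^\al
  =\prod_{\beta\in\Gamma_+}(1-e^\beta)^{-m_\beta}.
\end{equation}

\subsection{Roots}

The roots of $\chi$ are defined by Kharchenko's theorem \cite{Kh}, which
we take in the form given in \cite[Sect.\,3.4]{H10}. There is a totally
ordered family $(y_j)_{j\in J}$ of homogeneous elements of $U^+$, of
degrees $\beta_j\in\Gamma_+$, such that the ordered monomials
$\prod_jy_j^{n_j}$ with $0\le n_j<b(\beta_j)$, almost all $n_j$ being
zero, are a basis of $U^+$. Thus
\begin{equation}\label{eq:PBW}
 H=\prod_{j\in J}\frac{1-e^{b(\beta_j)\beta_j}}{1-e^{\beta_j}},
\end{equation}
where $e^{\infty\beta}$ stands for $0$. The set of \emph{positive roots}
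is $R^\chi_+=\{\beta_j\mid j\in J\}$.

For $\al\in\Gamma$, $j\in J$, and $1\le t<b(\beta_j)$ let $P(\al,j;t)$ be
the number of families $(n_k)_{k\in J}$ of integers such that
\[ 0\le n_k<b(\beta_k)\ \text{ for all }k\in J,\qquad
   \sum_{k\in J}n_k\beta_k=\al,\qquad n_j\ge t. \]
With $\beta=\beta_j$ and $b=b(\beta)$, Eq.~\eqref{eq:PBW} gives
\begin{equation}\label{eq:P}
 \sum_{\al\in\Gamma}P(\al,j;t)e^\al
 =H\,\frac{e^{t\beta}-e^{b\beta}}{1-e^{b\beta}} .
\end{equation}

If $R^\chi_+$ is finite, then the $\beta_j$ are pairwise distinct. This is
a standard consequence of \cite[Prop.\,1]{H06} and
\cite[Prop.\,2.12]{CH}; see also \cite{AA} and, for a treatment over
arbitrary fields, \cite{HS}. In this case we identify $J$ with $R^\chi_+$
and write $P^\chi(\al,\beta_j;t)$ for $P(\al,j;t)$, as in \cite{HY}. This
change of index set is our only use of the distinctness.

\section{The Shapovalov form}\label{sec:form}

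Let $\theta:U\to U^0$ be the projection along $\sum_iF_iU+\sum_iUE_i$.

\begin{definition}
The \emph{Shapovalov form} is $\Sh(u,v)=\theta(\Omega(u)v)$. For
$\al\in\Gamma$, the \emph{Shapovalov determinant} $\Det_\al\in U^0$ is the
Gram determinant of $\Sh$ in a basis of $U^-_{-\al}$. It is defined up to
a factor in $\kk^\times$, and all formulas for it are meant in this sense.
\end{definition}

Let $\KK=\kk(z_i\mid i\in I)$ be a rational function field, and let
$z:\ZZ^I\to\KK^\times$ be the character with $z(\al_i)=z_i$. We extend
scalars to $\KK$ and put
\[ A=\KK\ot U^-,\qquad A_\al=\KK\ot U^-_{-\al},\qquad
   \bar A=\bigoplus_{\al\in\Gamma_+}A_\al . \]
The elements of $A_\al L_\mu$ are said to have \emph{weight} $\al$. A
character $\psi:\ZZ^I\to\KK^\times$ defines an algebra automorphism
$\hat\psi$ of $\KK\ot V^-$, namely multiplication by $\psi(\al)$ in weight
$\al$. We write $S_z=\hat z\circ S$. This map reverses products, and
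$S_z(L_\mu)=L_{-\mu}$.

\begin{lemma}\label{le:basic}
Let $a\in A_\al$ and $\gamma\in\ZZ^I$.

(i) $L_\gamma a=\chi(\al,\gamma)aL_\gamma$ and $S^2(a)=\rho^\chi(\al)a$.

(ii) $\Delta(a)\in\bigoplus_{\mu\in\Gamma}A_\mu\ot A_{\al-\mu}L_\mu$, and
the component with $\mu=\al$ is $a\ot L_\al$. Moreover,
$S(A_{\al-\mu}L_\mu)\subset A_{\al-\mu}L_{-\al}$.
\end{lemma}

\begin{proof}
We have $S(F_i)=-F_iL_i^{-1}$, and hence
$S^2(F_i)=L_iF_iL_i^{-1}=q_{ii}F_i$. All claims now follow by writing $a$
as a linear combination of products of the $F_i$.
\end{proof}

By part (ii) we may define linear maps
\begin{equation}\label{eq:Phi}
 \Phi_\al:A_\al\to A_\al,\qquad \Phi_\al(a)=a_{(1)}S_z(a_{(2)})L_\al .
\end{equation}
In a basis of $U^-_{-\al}$, the entries of $\Phi_\al$ are polynomials in
the $z_i$. When all $z_i$ are set to zero, only the component
$a\ot L_\al$ of $\Delta(a)$ contributes, and $\Phi_\al$ becomes the
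identity. Hence $\Phi_\al$ is invertible.

\begin{proposition}\label{pr:form}
For all $\al\in\Gamma$, the substitution $z_i=K_iL_i^{-1}$ gives
\[ \Det_\al=L_\al^{\,p(\al)}\det\Phi_\al . \]
\end{proposition}

\begin{proof}
Let $E\in U^+_\al$ and $a\in U^-_{-\al}$. Write $\Delta(E)$ and
$\Delta(a)$ as sums of terms with $E_{(2)}\in U^+_\nu$ and
$a_{(1)}\in U^-_{-\mu}$, where $\nu$ and $\mu$ depend on the term. Let
$\pi$ be the projection of $V^\pm$ onto its part of degree $0$. By
Lemma~\ref{le:basic}(ii) and its analog for $U^+$,
\begin{align*}
 a_{(1)}\ot\pi(a_{(2)})\ot a_{(3)}&=\sum a_{(1)}\ot L_\mu\ot a_{(2)},\\
 E_{(1)}\ot\pi(E_{(2)})\ot E_{(3)}&=\sum E_{(1)}\ot K_\nu\ot E_{(2)}.
\end{align*}
Since $\theta(yx)=\pi(y)\pi(x)$ for $y\in V^-$ and $x\in V^+$, property
(D3) yields
\[ \theta(Ea)=\sum\eta(E_{(1)},a_{(1)})\,\eta(E_{(2)},S(a_{(2)}))\,
   L_\mu K_\nu . \]
In a non-zero term, $\nu$ equals the weight $\al-\mu$ of $a_{(2)}$, so
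that $L_\mu K_\nu=L_\al z(\nu)$. Thus (D2) gives
\[ \theta(Ea)=L_\al\,\eta\big(E,a_{(1)}S_z(a_{(2)})\big)
   =L_\al\,\eta(E,\Phi_\al(a)). \]
Therefore the Gram matrix of $\Sh$ on $U^-_{-\al}$ is $L_\al$ times the
product of the Gram matrix of $\eta(\Omega(\cdot),\cdot)$ and the matrix
of $\Phi_\al$. The former Gram matrix is invertible over $\kk$ by (D2).
\end{proof}

\begin{example}
Eq.~\eqref{eq:Phi} implies for $a\in A_\al$ that
\[ \Phi_{\al+\al_i}(F_ia)
   =F_i\Phi_\al(a)-z_i\chi(\al_i,\al)^{-1}\Phi_\al(a)F_i . \]
If $q_{12}q_{21}\ne1$, then $F_1F_2$, $F_2F_1$ is a basis of
$A_{\al_1+\al_2}$, and
\[ \det\Phi_{\al_1+\al_2}=(1-z_1)(1-z_2)
   \big(1-z_1z_2q_{12}^{-1}q_{21}^{-1}\big). \]
The last factor comes from rotating the word $F_1F_2$. The bar complex
allows us to use rotations in the presence of relations as well.
\end{example}

\section{Two maps on the bar complex}\label{sec:bar}

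In this section we fix $\gamma\in\Gamma_+$ and the character
\begin{equation}\label{eq:psi}
 \psi(\mu)=z(\mu)\,\rho^\chi(\mu)\,\chi(\mu,\gamma)^{-1},
 \qquad\mu\in\ZZ^I .
\end{equation}
By Lemma~\ref{le:basic}(i), it is chosen so that
\begin{equation}\label{eq:psiS}
 L_\gamma\,\hat\psi(a)=\hat z(S^2(a))\,L_\gamma
 \qquad\text{for all }a\in A.
\end{equation}

Tensor products are taken over $\KK$ and are graded by total weight. For
$n\ge0$ let
\[ C_n=(\bar A^{\ot n})_\gamma,\qquad
   X_n=\big((A/\KK1)^{\ot n}\ot A\big)_\gamma . \]
These spaces are finite-dimensional and vanish for $n>|\gamma|$, and
$C_0=0$. We identify $A/\KK1$ with $\bar A$. Splitting the last factor as
$A=\bar A\oplus\KK1$, we obtain
\begin{equation}\label{eq:split}
 X_n=C_{n+1}\oplus Y_n,\qquad\text{where }Y_n=C_n\ot1 .
\end{equation}
For a graded algebra endomorphism $\sigma$ of $A$ define
$d_\sigma:X_n\to X_{n-1}$, $n\ge1$, by
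\begin{equation}\label{eq:d}
\begin{aligned}
 d_\sigma(a^1\ot\dots\ot a^{n+1})
 ={}&a^2\ot\dots\ot a^{n+1}\sigma(a^1)\\
 &+\sum_{j=1}^n(-1)^ja^1\ot\dots\ot a^ja^{j+1}\ot\dots\ot a^{n+1},
\end{aligned}
\end{equation}
and let $d_\sigma=0$ on $X_0$. This is the usual normalized Hochschild
differential with coefficients in $A$, the right action being twisted by
$\sigma$. It is well defined: if $a^k=1$ for some $k\le n$, then two
adjacent terms cancel and the others vanish in $X_{n-1}$. Associativity
gives $d_\sigma^2=0$.

We need two cases: the bar differential $d=d_\sigma$ with
$\sigma(a)=\eps(a)1$, and $d'=d_{\hat\psi}$.

\begin{lemma}\label{le:f}
The formula
\[ f(a^1\ot\dots\ot a^{n+1})=a^1_{(1)}\ot\dots\ot a^n_{(1)}\ot
   a^{n+1}_{(1)}\,S_z\big(a^1_{(2)}\cdots a^{n+1}_{(2)}\big)L_\gamma \]
defines an isomorphism of complexes $f:(X,d)\to(X,d')$, and
\[ \det(f|X_n)=\prod_{\mu\in\Gamma,\ \gamma-\mu\in\Gamma}
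   (\det\Phi_{\gamma-\mu})^{\dim(\bar A^{\ot n})_\mu}. \]
\end{lemma}

\begin{proof}
By Lemma~\ref{le:basic}(ii), $S_z(a^1_{(2)}\cdots a^{n+1}_{(2)})$ lies in
$AL_{-\gamma}$. Hence the formula defines an endomorphism of
$(A^{\ot(n+1)})_\gamma$. It descends to $X_n$ because $\Delta(1)=1\ot1$.

Since $\Delta$ is multiplicative, $f$ commutes with each of the $n$
multiplications in the second line of Eq.~\eqref{eq:d}. It remains to
treat the first term. Applied to $f(a^1\ot\dots\ot a^{n+1})$, the first
term of $d'$ gives
\[ a^2_{(1)}\ot\dots\ot a^{n+1}_{(1)}\,
   S_z\big(a^2_{(2)}\cdots a^{n+1}_{(2)}\big)\,
   S_z(a^1_{(2)})\,L_\gamma\,\hat\psi(a^1_{(1)}). \]
For any $a\in A$, Eq.~\eqref{eq:psiS} and the antipode axiom show that
\[ S_z(a_{(2)})\,L_\gamma\,\hat\psi(a_{(1)})
   =\hat z\big(S(a_{(2)})S^2(a_{(1)})\big)L_\gamma
   =S_z\big(S(a_{(1)})a_{(2)}\big)L_\gamma=\eps(a)L_\gamma . \]
So the previous expression equals $f(\eps(a^1)a^2\ot\dots\ot a^{n+1})$.
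This proves that $d'f=fd$.

Filter $X_n$ by $|\mu|$, where $\mu$ is the weight of the first $n$
factors. Let $a^j$ have weight $\mu_j$. By Lemma~\ref{le:basic}(ii), all
terms of $f(a^1\ot\dots\ot a^{n+1})$ have smaller $|\mu|$, except those in
which $a^j_{(1)}\ot a^j_{(2)}$ is the component $a^j\ot L_{\mu_j}$ for
every $j\le n$. These add up to
\[ a^1\ot\dots\ot a^n\ot a^{n+1}_{(1)}S_z(L_\mu a^{n+1}_{(2)})L_\gamma
   =a^1\ot\dots\ot a^n\ot\Phi_{\gamma-\mu}(a^{n+1}). \]
Thus $f$ is block triangular, with diagonal blocks
$\mathrm{id}\ot\Phi_{\gamma-\mu}$ on
$(\bar A^{\ot n})_\mu\ot A_{\gamma-\mu}$. This gives the determinant and
the bijectivity.
\end{proof}

For $n\ge1$ define the twisted rotation $\tau:C_n\to C_n$ by
\[ \tau(a^1\ot\dots\ot a^n)
   =(-1)^{n-1}a^2\ot\dots\ot a^n\ot\hat\psi(a^1). \]

\begin{lemma}\label{le:g}
The complex $(X,d)$ is exact. The map $g$ which acts on the decomposition
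\eqref{eq:split} as $1-\tau$ on $C_{n+1}$ and as the identity on $Y_n$ is
a chain map $(X,d)\to(X,d')$.
\end{lemma}

\begin{proof}
Let $n\ge1$ and $w\in C_n$. By Eq.~\eqref{eq:d},
\[ d(w\ot1)=(-1)^nw+y,\qquad d'(w\ot1)=(-1)^n(1-\tau)w+y, \]
with the same element $y\in Y_{n-1}$, which collects the terms with
$1\le j<n$. The first equation shows that $d$ induces a bijection
$Y_n\to X_{n-1}/Y_{n-1}$. Hence, for all $n\ge0$, we have
$X_n=Y_n\oplus dY_{n+1}$, and $d$ is injective on $Y_n$ (recall that
$Y_0=0$). So $(X,d)$ is exact.

Together, the two equations say that $gd=d'g$ on $Y_n$. For
$v\in Y_{n+1}$ we then get $d'g(dv)=d'd'g(v)=0=gd(dv)$. Thus $gd=d'g$ on
all of $X_n$.
\end{proof}

Write $H^{-1}=\sum_{\mu\in\Gamma}c(\mu)e^\mu$.

\begin{proposition}\label{pr:compare}
For all $\gamma\in\Gamma_+$,
\begin{equation}\label{eq:compare}
 \prod_{\mu\in\Gamma,\ \gamma-\mu\in\Gamma}
 (\det\Phi_{\gamma-\mu})^{c(\mu)}
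 =\prod_{\substack{\beta\in\Gamma_+,\ t\in\NN\\ t\beta=\gamma}}
 \big(1-z(\beta)\rho^\chi(\beta)\chi(\beta,\beta)^{-t}\big)^{m_\beta}.
\end{equation}
\end{proposition}

\begin{proof}
For $\beta\in\Gamma_+$ the element $\psi(\beta)$ is not in $\kk$, so
$\psi(\beta)\ne\pm1$. Hence Lemma~\ref{le:rotation} applies to $W=\bar A$.
It shows that $g$ is bijective and that
\[ \prod_{n\ge0}\det(g|X_n)^{(-1)^n}
   =\prod_{n\ge1}\det(1-\tau|C_n)^{(-1)^{n-1}}
   =\prod_{t\beta=\gamma}(1-\psi(\beta))^{m_\beta}. \]
By Eq.~\eqref{eq:psi}, this is the right hand side of
Eq.~\eqref{eq:compare}. On the other hand,
$H^{-1}=\sum_{n\ge0}(-1)^n(H-1)^n$, which means that
$c(\mu)=\sum_n(-1)^n\dim(\bar A^{\ot n})_\mu$. So by Lemma~\ref{le:f} the
left hand side is $\prod_n\det(f|X_n)^{(-1)^n}$. The two products agree by
Lemma~\ref{le:exact}, applied to the automorphism $f^{-1}g$ of the exact
complex $(X,d)$.
\end{proof}

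\section{Shapovalov determinants for arbitrary bicharacters}
\label{sec:det}

For $\beta\in\Gamma_+$ and $t\in\NN$ put
\[ x_{\beta,t}=\rho^\chi(\beta)K_\beta-\chi(\beta,\beta)^tL_\beta\in U^0. \]
All products below have only finitely many factors different from $1$.

\begin{theorem}\label{th:series}
Let $\chi$ be any bicharacter, and let $p(\al)$ and $m_\beta$ be as in
Eq.~\eqref{eq:H}. Then for all $\al\in\Gamma$,
\[ \Det_\al=\prod_{\beta\in\Gamma_+}\prod_{t\ge1}
   x_{\beta,t}^{\,m_\beta\,p(\al-t\beta)} \]
in the field of fractions of $U^0$.
\end{theorem}

\begin{proof}
Let $D_\gamma$ be the common value of the two sides of
Eq.~\eqref{eq:compare}. For $\gamma=0$ both sides are $1$, and we put
$D_0=1$. Since $\sum p(\mu)e^\mu$ and $\sum c(\mu)e^\mu$ are inverse
series,
\[ \det\Phi_\al=\prod_{\gamma\in\Gamma}D_\gamma^{\,p(\al-\gamma)}
   =\prod_{\beta\in\Gamma_+}\prod_{t\ge1}
   \big(1-z(\beta)\rho^\chi(\beta)\chi(\beta,\beta)^{-t}\big)
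   ^{m_\beta\,p(\al-t\beta)}. \]
After the substitution $z(\beta)=K_\beta L_\beta^{-1}$, the bracket lies
in $\kk^\times L_\beta^{-1}x_{\beta,t}$. By Prop.~\ref{pr:form} it remains
to see that the powers of the $L_i$ cancel, that is,
\[ p(\al)\,\al=\sum_{\beta\in\Gamma_+}\sum_{t\ge1}
   m_\beta\,p(\al-t\beta)\,\beta . \]
To obtain the $i$-th coordinate of this equation, apply to
Eq.~\eqref{eq:H} the derivation which multiplies $e^\mu$ by the $i$-th
coordinate of $\mu$, and compare the coefficients of $e^\al$.
\end{proof}

We now insert the Hilbert series \eqref{eq:PBW}.

\begin{theorem}\label{th:roots}
Let $\chi$ be any bicharacter. Then for all $\al\in\Gamma$,
\[ \Det_\al=\prod_{j\in J}\ \prod_{1\le t<b(\beta_j)}
   x_{\beta_j,t}^{\,P(\al,j;t)} . \]
In particular, if $R^\chi_+$ is finite, then
\begin{equation}\label{eq:HY}
 \Det_\al=\prod_{\beta\in R^\chi_+}\prod_{t=1}^{b(\beta)-1}
 \big(\rho^\chi(\beta)K_\beta-\chi(\beta,\beta)^tL_\beta\big)
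 ^{P^\chi(\al,\beta;t)} .
\end{equation}
\end{theorem}

\begin{proof}
Fix $\al$ and put $Q(\beta)=\prod_{t\ge1}x_{\beta,t}^{\,p(\al-t\beta)}$.
Thm.~\ref{th:series} says that $\Det_\al=\prod_\beta Q(\beta)^{m_\beta}$.
The integers $m_\beta$ are uniquely determined by $H$, so they can be read
off from Eq.~\eqref{eq:PBW}. We obtain
\[ \Det_\al=\prod_{j\in J}\frac{Q(\beta_j)}{Q(b(\beta_j)\beta_j)}, \]
where the denominator is omitted if $b(\beta_j)=\infty$. Let $j\in J$,
$\beta=\beta_j$, and $b=b(\beta)$. We show that the $j$-th factor is
$\prod_{1\le t<b}x_{\beta,t}^{\,P(\al,j;t)}$.

If $b=\infty$, this holds because $P(\al,j;t)=p(\al-t\beta)$ by
Eq.~\eqref{eq:P}. If $b<\infty$, then Eq.~\eqref{eq:cyclo} gives
\[ x_{\beta,t+b}=x_{\beta,t},\qquad
   x_{b\beta,s}=\rho^\chi(\beta)^bK_\beta^b-L_\beta^b
   =\prod_{t=1}^bx_{\beta,t} \]
for all $s,t\in\NN$. Hence
$Q(\beta)/Q(b\beta)=\prod_{t=1}^bx_{\beta,t}^{N_t}$ with
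\[ N_t=\sum_{s\ge0}p(\al-(t+sb)\beta)-\sum_{s\ge1}p(\al-sb\beta). \]
This is the coefficient of $e^\al$ in
$H\,(e^{t\beta}-e^{b\beta})/(1-e^{b\beta})$. So $N_b=0$, and
$N_t=P(\al,j;t)$ for $t<b$ by Eq.~\eqref{eq:P}.
\end{proof}

\begin{remark}
Eq.~\eqref{eq:HY} is the formula of \cite[Thm.\,7.3]{HY}, where it is
assumed in addition that $\chi(\beta,\beta)\ne1$ for all
$\beta\in R^\chi_+$. It contains the root of unity case
\cite[Thm.\,6.8]{HY}.
\end{remark}

\section{Quantized enveloping algebras}\label{sec:Uq}

We indicate how the classical formulas follow. Let $(c_{ij})_{i,j\in I}$
be the Cartan matrix of a semisimple Lie algebra $\mathfrak g$ with
positive roots $R_+$. Choose $d_i\in\NN$ such that the form
$(\al_i,\al_j)=d_ic_{ij}$ is symmetric, and let $\rho$ be the linear form
with $\rho(\al_i)=d_i$. Let $q\in\kk^\times$ with $q^{2m}\ne1$ for
$1\le m\le\max_id_i$, and put $\chi(\al,\beta)=q^{(\al,\beta)}$. Then
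$\rho^\chi(\beta)=q^{2\rho(\beta)}$, and $R^\chi_+=R_+$ by \cite{H06,H10}.

The elements $K_iL_i$ are central. Dividing $U(\chi)$ by the $K_iL_i-1$
leaves $U^\pm$ unchanged and replaces $L_\beta$ by $K_\beta^{-1}$ in the
values of $\Sh$. By Eq.~\eqref{eq:HY}, the Shapovalov determinant of the
quotient in degree $\al$ is
\[ \prod_{\beta\in R_+}\prod_{t=1}^{b(\beta)-1}
   \big(q^{2\rho(\beta)}K_\beta-q^{t(\beta,\beta)}K_\beta^{-1}\big)
   ^{P^\chi(\al,\beta;t)} . \]
If $q$ is not a root of $1$, the quotient is $U_q(\mathfrak g)$, and this
is the formula of \cite{dCK}. If $q$ is a root of $1$, the expression
passes to every further quotient in which central group-like elements are
set equal to $1$. This gives the formula for small quantum groups of
\cite{KL} and \cite[Thm.\,8.1]{HY}.

\section{Appendix}

Here we prove the two lemmata used in Prop.~\ref{pr:compare}. In this
section $\KK$ may be any field.

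\begin{lemma}\label{le:exact}
Let $h$ be an automorphism of a bounded exact complex $(X,d)$ of
finite-dimensional vector spaces. Then $\prod_n\det(h|X_n)^{(-1)^n}=1$.
\end{lemma}

\begin{proof}
Let $Z_n=\ker(d|X_n)$. The exact sequence $0\to Z_n\to X_n\to Z_{n-1}\to0$
gives $\det(h|X_n)=\det(h|Z_n)\det(h|Z_{n-1})$, so the product telescopes.
\end{proof}

Recall that a \emph{Lyndon word} over a totally ordered alphabet is a
non-empty word which is lexicographically smaller than each of its proper
rotations. We use two standard facts, see \cite[Chs.\,1,\,5]{Lot}.
\begin{enumerate}
\item[(L1)] Each non-empty word is a rotation of $u^k$ for a unique Lyndon
word $u$ and a unique $k\in\NN$. The number of distinct rotations of $u^k$
is the length of $u$.
\item[(L2)] Each word is in exactly one way a non-increasing product of
Lyndon words.
\end{enumerate}

\begin{lemma}\label{le:rotation}
Let $W=\bigoplus_{\mu\in\Gamma_+}W_\mu$ be a graded vector space with
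finite-dimensional components, and write
\[ 1+\sum_{\mu\in\Gamma_+}(\dim W_\mu)e^\mu
   =\prod_{\beta\in\Gamma_+}(1-e^\beta)^{-m_\beta}. \]
Let $\psi:\ZZ^I\to\KK^\times$ be a character with $\psi(\beta)\ne\pm1$ for
all $\beta\in\Gamma_+$. Define $\tau$ on $W^{\ot n}$ by
\[ \tau(w_1\ot\dots\ot w_n)=(-1)^{n-1}\psi(\mu)\,
   w_2\ot\dots\ot w_n\ot w_1\qquad\text{for }w_1\in W_\mu . \]
Then for all $\gamma\in\Gamma_+$ the map $1-\tau$ is invertible on each
$(W^{\ot n})_\gamma$, and
\[ \prod_{n\ge1}\det\big(1-\tau\,\big|\,(W^{\ot n})_\gamma\big)
   ^{(-1)^{n-1}}
   =\prod_{\beta\in\Gamma_+,\ \gamma\in\NN\beta}
   (1-\psi(\beta))^{m_\beta}. \]
\end{lemma}

\begin{proof}
Take a totally ordered homogeneous basis of $W$ as alphabet. The words of
length $n$ are a basis of $W^{\ot n}$. Let $r_\beta$ and $s_\beta$ be the
numbers of Lyndon words of weight $\beta$ with even and odd length,
respectively. We sum $(-1)^{\text{length}}e^{\text{weight}}$ over all
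words, once by letters and once by (L2). This gives
\[ \prod_\beta(1-e^\beta)^{m_\beta}
   =\Big(1+\sum_\mu(\dim W_\mu)e^\mu\Big)^{-1}
   =\prod_\beta(1-e^\beta)^{-r_\beta}(1+e^\beta)^{-s_\beta}. \]
Since $(1+e^\beta)^{-1}=(1-e^\beta)/(1-e^{2\beta})$, it follows that
\begin{equation}\label{eq:m}
 m_\beta=s_\beta-r_\beta-s_{\beta/2},
\end{equation}
where $s_{\beta/2}=0$ if $\beta\notin2\Gamma$.

By (L1), $\bigoplus_n(W^{\ot n})_\gamma$ is a direct sum of $\tau$-stable
subspaces, one for each Lyndon word $u$ whose weight $\beta$ satisfies
$k\beta=\gamma$ for some $k\in\NN$. This subspace is spanned by the
rotations of $u^k$. Let $\ell$ be the length of $u$, and let $n=k\ell$.
Then $\tau$ permutes the lines through the $\ell$ rotations cyclically,
and $\tau^\ell$ acts as the scalar $(-1)^{(n-1)\ell}\psi(\beta)$. Hence
$1-\tau$ has determinant $1-(-1)^{(n-1)\ell}\psi(\beta)\ne0$ on this
subspace. The contribution of $u$ to the alternating product is therefore
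\[
\begin{cases}
 (1-\psi(\beta))^{-1}&\text{if $\ell$ is even,}\\
 1-\psi(\beta)&\text{if $\ell$ and $k$ are odd,}\\
 (1+\psi(\beta))^{-1}=\dfrac{1-\psi(\beta)}{1-\psi(2\beta)}
   &\text{if $\ell$ is odd and $k$ is even.}
\end{cases}
\]
Note that $k$ is even if and only if $\gamma\in\NN\cdot2\beta$. So for
each $\beta$ with $\gamma\in\NN\beta$, the factor $1-\psi(\beta)$ occurs
with total exponent $s_\beta-r_\beta-s_{\beta/2}$, and no other factors
occur. By Eq.~\eqref{eq:m}, this exponent is $m_\beta$.
\end{proof}

\end{document}
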